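\documentclass[aps,prl,twocolumn,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb,mathtools}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Using many polarons for Heisenberg-scaling non-demolition thermometry in a Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $N$ impurities in a Bose-Einstein condensate (BEC) can measure its temperature with a relative error of order $1/N$, at any nonzero temperature and with no measurement on the BEC. Steady-state polaron thermometers have relied on a linearized model. We prove that its error is at least of order $1/\sqrt N$, however strongly the impurities are correlated, squeezed or driven. We keep instead the full position dependence of the impurity-phonon coupling. The BEC then binds the impurities into a cluster below a tunable temperature. One bit read from an image of the impurities carries a Fisher information of at least $N^2\Delta^2/4T^2$, to leading order in $N$. The constant $\Delta$ is explicit, does not depend on the properties of the BEC, and approaches the entire entropy per impurity in the dilute limit. The proof does not assume that the impurities are in a Gibbs state, and it is uniform in the size of the BEC. No measurement on the impurities improves the exponent, and $O(\ln N\ln\ln N)$ images attain it without precise prior knowledge of the temperature.
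\end{abstract}

\maketitle

\noindent\textit{Introduction---}
Ultracold gases are among the most versatile quantum simulators \cite{Bloch}, and the interpretation of almost every such simulation requires the temperature of the gas. Time-of-flight imaging reaches the sub-nK range but consumes the sample \cite{Leanhardt}. This has motivated the use of impurity atoms as thermometers \cite{Olf,Bouton}.

Mehboudi \textit{et al.}\ \cite{Mehboudi} described a trapped impurity in a BEC as a quantum Brownian particle and computed its exact steady state. They obtained a relative error below $14\%$ from $100$ measurements, down to $200$~pK. They left open the role of nonlinearities and of entanglement between impurities. Later work treated higher dimensions \cite{Khan}, periodic driving \cite{Glatthard} and transient readout \cite{Winczewski}. The closest advance is that of Planella \textit{et al.}\ \cite{Planella}, who placed $N$ oscillators in a common bath. Their numerical quantum Fisher information (QFI) grows as $N^{2.5}$ for $N<30$, but the exponent falls to $1.1$ near $N=80$.

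On the other hand, a $D$-level probe in a Gibbs state can have a heat capacity as large as $(\ln D)^2/4$ \cite{Correa}, which is quadratic in the number of its constituents. Spin networks with engineered couplings can reach this ``Heisenberg'' scaling \cite{Abiuso} (see also \cite{Lopez}). To our knowledge, it has not been established for impurities whose only interaction is the one supplied by the sample.

Here, we prove that the linearized model can never sustain this scaling, and that the nonlinear model attains it. The mechanism has known ingredients. Phonons make impurities cluster \cite{Klein,Santamore}, attractive bosons can undergo a first-order transition to a bound state \cite{Herzog}, and first-order transitions produce quadratic peaks in the heat capacity \cite{Challa}. We claim none of these as new. They do not determine the precision, however. The impurities are not in a Gibbs state, and the total heat capacity is dominated by a BEC that is not measured. We therefore control the temperature derivative of the \textit{reduced} state, uniformly in the size of the BEC, and obtain an explicit precision for a position measurement.
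\newline

\noindent\textit{The model---}
We set $\hbar=k_{\rm B}=1$ and $\beta=1/T$. The BEC fills a periodic cube of side $L_{\rm B}$ in $d\leq3$ dimensions. It has density $n_0$, chemical potential $\mu_{\rm B}>0$ and Bogoliubov energies $E_k=[\epsilon_k(\epsilon_k+2\mu_{\rm B})]^{1/2}$, where $\epsilon_k=k^2/2m_{\rm B}$. The probe consists of $N$ identical bosons of mass $m$, with no direct interaction, in a hard-wall box of side $L\leq L_{\rm B}/2$. They couple to the BEC through a potential $gU$, where $U\geq0$ is smooth, even, compactly supported and has unit integral. The Fr\"ohlich Hamiltonian \cite{Tempere} is
\begin{align}
\hat H&=\hat K+\hat H_{\rm B}+\hat H_{\rm int}\label{eq:H}\\
&=\sum_j\frac{\hat p_j^2}{2m}+\sum_kE_k\hat b_k^\dagger\hat b_k+g\sum_kv_k\big(\rho_k\hat b_k+\rho_k^*\hat b_k^\dagger\big).\nonumber
\end{align}
Here $k\neq0$, $\rho_k=\sum_je^{ik\cdot x_j}$ and $v_k=\tilde U(k)(n_0\epsilon_k/E_kL_{\rm B}^d)^{1/2}$, with tildes denoting Fourier transforms. Linearized models expand this coupling to first order in the displacements, which we do not do. The composite is in equilibrium, $\hat\varrho\propto e^{-\beta\hat H}$, and only the marginal $\hat\varrho_{\rm I}$ of the impurities is measured.

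We let $N\to\infty$ at fixed density $n_{\rm I}=N/L^d$, and write the coupling as $g^2=\kappa/N$. The ideal Bose gas at chemical potential $\zeta<0$ will serve as a reference. Its pressure, density and entropy density are
\begin{equation*}
P(\zeta)=\frac{T}{\lambda^d}\Li_{d/2+1}(e^{\zeta/T}),\quad n(\zeta)=\partial_\zeta P,\quad\sigma(\zeta)=\partial_TP,
\end{equation*}
where $\lambda=(2\pi/mT)^{1/2}$. We assume that $n(\mu)=n_{\rm I}$ has a solution $\mu<0$, and write $z=e^{\mu/T}$. This always holds for $d\leq2$. For $d=3$ it means that the free impurities would not condense. All error terms below are uniform in $L_{\rm B}$, and in $(T,\kappa)$ on compact sets where $T,\kappa>0$ and $z<1$.

Let $\hat c_k=\hat b_k+gv_k\rho_k^*/E_k$. Completing the square gives
\begin{equation}
\hat H=\hat K-W_{\rm B}+\sum_kE_k\hat c_k^\dagger\hat c_k,
\label{eq:square}
\end{equation}
where $W_{\rm B}=g^2\sum_kv_k^2|\rho_k|^2/E_k$. The induced pair potential $w$ has Fourier transform $\tilde w=2n_0\tilde U^2/(\epsilon_k+2\mu_{\rm B})$. It is a Yukawa potential convolved twice with $U$. Hence it is smooth, nonnegative, positive definite and exponentially decaying.

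For measures $a,b$ we define $(a,b)=\iint w(x-y)\,a(dx)\,b(dy)$ and $\|a\|^2=(a,a)$. The order parameter is
\begin{equation}
r=\|\m_x\|\leq\sqrt{w(0)},\qquad\m_x=\frac1N\sum_j\delta_{x_j}.
\end{equation}
By Poisson summation, $W_{\rm B}=\kappa Nr^2/2+O(1)$. Indeed, the periodic images are at distance at least $L$, and the omitted $k=0$ term is $O(N/L_{\rm B}^d)$. We thus introduce
\begin{equation*}
\hat H_{\rm e}=\hat K-\tfrac12\kappa Nr^2,\qquad\A_T[\hat\varsigma]=\tr\hat\varsigma\hat H_{\rm e}-TS(\hat\varsigma).
\end{equation*}
Here $\hat\varsigma$ is any bosonic state of the impurities and $S$ is the von Neumann entropy. The minimum $A_T$ of $\A_T$ is attained at $\hat\varrho_{\rm e}(T)\propto e^{-\beta\hat H_{\rm e}}$.

The true marginal differs from $\hat\varrho_{\rm e}$, because the phonon-mediated interaction is retarded. Nevertheless, we now show that
\begin{subequations}
\begin{align}
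\A_T[\hat\varrho_{\rm I}]&\leq A_T+O(1),\label{eq:free}\\
\partial_\beta\av{f}&=\av{f}\av{\hat H_{\rm e}}-\mathrm{Re}\,\av{f\hat H_{\rm e}}+O(1),\label{eq:deriv}
\end{align}
\end{subequations}
for every function $0\leq f\leq1$ of the positions. Both errors are controlled by
\begin{equation*}
C_{\rm B}=\sum_k\frac{k^2v_k^2}{2mE_k^2}\coth\frac{\beta E_k}{2}.
\end{equation*}
This is a Riemann sum of a bounded and rapidly decaying function, so it is bounded uniformly in $L_{\rm B}$.

To prove \eqref{eq:free}, let $\hat\varrho_{\rm B}$ be the Gibbs state of $\hat H_{\rm B}$, and let $\delta F$ be the free energy of $\hat H$ minus that of $\hat H_{\rm B}$. In terms of the relative entropy $D$,
\begin{equation*}
\delta F=\av{\hat K+\hat H_{\rm int}}-TS(\hat\varrho_{\rm I})+TD(\hat\varrho\,\|\,\hat\varrho_{\rm I}\otimes\hat\varrho_{\rm B}).
\end{equation*}
Measuring the positions cannot increase $D$. It leaves the average of $D(\hat\varrho_x\|\hat\varrho_{\rm B})$, where $\hat\varrho_x$ is the conditional state of the BEC. For each $x$, the Gibbs variational principle gives
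\begin{equation*}
\tr\hat\varrho_x\hat H_{\rm int}(x)+TD(\hat\varrho_x\|\hat\varrho_{\rm B})\geq-W_{\rm B}(x).
\end{equation*}
Therefore $\delta F\geq\A_T[\hat\varrho_{\rm I}]-O(1)$.

Conversely, take the trial state $\hat V^\dagger(\hat\varrho_{\rm e}\otimes\hat\varrho_{\rm B})\hat V$, with the usual polaron unitary
\begin{equation*}
\hat V=\exp\sum_k\frac{gv_k}{E_k}\big(\rho_k^*\hat b_k^\dagger-\rho_k\hat b_k\big).
\end{equation*}
It satisfies $\hat V\hat c_k\hat V^\dagger=\hat b_k$ and
\begin{equation*}
\hat V\hat p_j\hat V^\dagger=\hat p_j+\sum_k\frac{gv_kk}{E_k}\big(e^{ik\cdot x_j}\hat b_k+\text{h.c.}\big),
\end{equation*}
since the remaining scalar term cancels between $k$ and $-k$. The added field has zero mean in $\hat\varrho_{\rm B}$, so it raises the kinetic energy by exactly $Ng^2C_{\rm B}=\kappa C_{\rm B}$. Hence $\delta F\leq A_T+O(1)$, and \eqref{eq:free} follows.

To prove \eqref{eq:deriv}, we insert \eqref{eq:square} into the identity $\partial_\beta\av f=\av f\av{\hat H}-\av{f\hat H}$. It remains to show that $\sum_kE_k\hat c_k^\dagger\hat c_k$ has covariance $O(1)$ with $f$. Following Feynman \cite{Feynman}, we write the impurities as a path integral and trace out the phonons. This gives a probability measure, with average $\EE$, on paths that end at $\tau=\beta$ in a permutation of their starting point. The weights are positive because $k$ and $-k$ contribute complex conjugate factors.

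Along a fixed path each phonon mode is a forced oscillator. Wick's theorem gives, at $\tau=0$,
\begin{align*}
\av{\hat c_k^\dagger\hat c_k}_{\rm path}&=\bar n_k+(gv_k/E_k)^2D_k^+D_k^-,\\
D_k^+&=\int_0^\beta d\tau\,G_k(\tau)\,[\rho_k(\tau)-\rho_k(0)],\\
D_k^-&=\int_0^\beta d\tau\,G_k(\tau)\,[\rho_k^*(\beta-\tau)-\rho_k^*(\beta)].
\end{align*}
Here $\bar n_k$ is the free thermal occupation. The function $G_k(\tau)=E_ke^{-E_k\tau}/(1-e^{-\beta E_k})$ is a probability density on $[0,\beta]$, with mean at most $1/E_k$.

Let $P_a$ be the Gibbs weights of the eigenstates of $\hat H$, and $\omega_{ab}\geq0$ their energy differences. Then
\begin{align*}
&\EE|\rho_k(\tau)-\rho_k(0)|^2\\
&=\sum_{ab}|(\rho_k)_{ab}|^2\max(P_a,P_b)(1-e^{-\tau\omega_{ab}})(1-e^{-(\beta-\tau)\omega_{ab}})\\
&\leq\tau\sum_{ab}|(\rho_k)_{ab}|^2\,\omega_{ab}\,|P_a-P_b|=\tau Nk^2/m,
\end{align*}
where the last step is the $f$-sum rule. The Cauchy-Schwarz inequality and time-translation invariance give $\EE|D_k^\pm|^2\leq Nk^2/mE_k$. Thus $\sum_kE_k\av{\hat c_k^\dagger\hat c_k}_{\rm path}$ differs from the constant $\sum_kE_k\bar n_k$ by a quantity whose mean modulus is at most $2\kappa C_{\rm B}$. This proves \eqref{eq:deriv}.

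We next need the free-energy cost of a given $r$, for states that need not be thermal. For normalized wave functions $\psi$ on $\mathbb R^d$, let $t(\psi)=\int|\nabla\psi|^2/2m$ and
\begin{equation*}
\gamma(h)=\sup_\psi\big[h\,\||\psi|^2\|-t(\psi)\big],\qquad h\geq0.
\end{equation*}
This function is convex and unbounded, with $0\leq\gamma(h)\leq h\sqrt{w(0)}$. Define the Landau function
\begin{equation}
\Phi_T(r)=\tfrac12\kappa r^2+\sup_{\zeta<-\gamma(\kappa r)}\big[\zeta-P(\zeta)/n_{\rm I}\big].
\label{eq:Landau}
\end{equation}
The supremum is reached at $\zeta_r=\min\{\mu,-\gamma(\kappa r)\}$, and $\Phi_T$ is Lipschitz on bounded intervals. We claim that, uniformly in $\hat\varsigma$,
\begin{subequations}
\begin{align}
\A_T[\hat\varsigma]&\geq N\,\tr\hat\varsigma\,\Phi_T(r)-o(N),\label{eq:lower}\\
A_T&=N\min_r\Phi_T(r)+o(N).\label{eq:upper}
\end{align}
\end{subequations}

For \eqref{eq:lower} we combine Maurey's sampling argument \cite{Pisier} with conditioning on a few measured particles, as in Ref.~\cite{Brandao}. Measure the positions $y$ of $q=\lfloor\sqrt N\rfloor$ impurities. Let $\m_y$ be their empirical measure, $r_y=\|\m_y\|$, and let $\hat\varsigma_y$ be the conditional bosonic state of the others. Overlines will denote averages over positions. By symmetry, $y$ is a random sample of the configuration, so
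\begin{equation}
\overline{\|\m_x-\m_y\|^2}\leq w(0)/q.
\label{eq:Maurey}
\end{equation}
Put $\phi_y=\kappa\,w*\m_y$, so that $0\leq\phi_y\leq\kappa w(0)$ and $\int\phi_y=\kappa\int w$. Then
\begin{equation*}
-\frac{\kappa N}{2}r^2=-\sum_j\phi_y(x_j)+\frac{\kappa N}{2}\big(r_y^2-\|\m_x-\m_y\|^2\big).
\end{equation*}
On average, the last term and the terms with $j\leq q$ are $O(\sqrt N)$.

Subadditivity and the Holevo bound \cite{Wilde} give $S(\hat\varsigma)\leq\overline{S(\hat\varsigma_y)}+2qS(\hat\varsigma^{(1)})$, where $\hat\varsigma^{(1)}$ is the one-body marginal. The variational principle at temperature $2T$ gives
\begin{equation*}
2TS(\hat\varsigma^{(1)})\leq\tr\hat\varsigma^{(1)}\hat p^2/2m+2T\ln(2^{d/2}L^d/\lambda^d).
\end{equation*}
The kinetic energy of the measured impurities thus pays for this entropy, up to $O(\sqrt N\ln N)$. To that accuracy, $\A_T[\hat\varsigma]$ is at least the average of $\kappa Nr_y^2/2+F_y$. Here $F_y$ is the free energy of $N-q$ ideal bosons with one-body Hamiltonian $\hat h_y=\hat p^2/2m-\phi_y$.

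Since $(|\psi|^2,\m_y)\leq r_y\||\psi|^2\|$, we have $\hat h_y\geq-\gamma(\kappa r_y)$. For $\zeta=\zeta_{r_y}-\delta$ with $\delta>0$, the grand-canonical bound reads
\begin{equation*}
F_y\geq\zeta(N-q)-T\sum_{l\geq1}\frac1l\,\tr e^{-l\beta(\hat h_y-\zeta)}.
\end{equation*}
By the Golden-Thompson inequality,
\begin{equation*}
\tr e^{-l\beta\hat h_y}\leq\frac{1}{\lambda^dl^{d/2}}\int_{\rm box}e^{l\beta\phi_y}\leq\frac{L^d+C_l}{\lambda^dl^{d/2}},
\end{equation*}
where $C_l$ is independent of $N$ and $y$. Also $\hat h_y-\zeta\geq\delta$, so the $l$th term of the series is at most $e^{-(l-1)\beta\delta}$ times the first, which is $O(N)$. Truncating at large fixed $l$, we find that the series is at most $\beta P(\zeta)L^d+o(N)$. Letting $\delta\to0$ gives $\A_T[\hat\varsigma]\geq N\overline{\Phi_T(r_y)}-o(N)$. By \eqref{eq:Maurey} we may replace $r_y$ by $r$, which proves \eqref{eq:lower}.

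For \eqref{eq:upper} it remains to give a trial state. Let $r$ minimize $\Phi_T$, and set $\alpha=1-n(\zeta_r)/n_{\rm I}$. Choose a compactly supported $\psi$ that nearly attains $\gamma(\kappa r)$. Place $\lfloor\alpha N\rfloor$ impurities in $\psi$, within a slab of fixed width next to a wall. Put the others in the ideal-gas Gibbs state of the remaining volume. As $w\geq0$, keeping only the attraction within the cluster gives an upper bound on $\A_T$. The cluster contributes, per impurity,
\begin{equation*}
\alpha t(\psi)-\frac\kappa2\alpha^2\||\psi|^2\|^2\leq\frac\kappa2r^2-\alpha\big[\kappa r\||\psi|^2\|-t(\psi)\big].
\end{equation*}
The right side is arbitrarily close to $\kappa r^2/2+\alpha\zeta_r$, because either $\alpha=0$ or $\zeta_r=-\gamma(\kappa r)$. The gas contributes $(1-\alpha)\zeta_r-P(\zeta_r)/n_{\rm I}+o(1)$. The sum is $\Phi_T(r)$, as required.
\newline

\noindent\textit{Thermometric performance---}
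An unbiased estimate built from $\nu$ independent runs obeys $\delta T\geq[\nu\F(T)]^{-1/2}$, where $\F$ is the QFI of the probe \cite{Braunstein}. Moreover,
\begin{equation}
\F(T)=\frac{(\partial_T\av{\hat\Lambda})^2}{\mathrm{Var}\,\hat\Lambda},
\label{eq:QFI}
\end{equation}
where the symmetric logarithmic derivative $\hat\Lambda$ is held fixed when differentiating.

Let us first see what linearized models can achieve. Consider independent bosonic modes, each either thermal at $T$ or in a $T$-independent Gaussian state. Let the probe be any $M$ modes obtained from them by a $T$-independent linear canonical transformation. This covers marginals of Gibbs states of quadratic Hamiltonians. It also covers any quadratic time-dependent evolution of Gaussian probes coupled to a thermal bath, and hence the settings of Refs.~\cite{Mehboudi,Khan,Glatthard,Winczewski,Planella}. For all of them,
\begin{equation}
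T^2\F(T)\leq M.
\label{eq:linear}
\end{equation}

To see this, choose centered quadratures $\hat\xi$ of the independent modes with covariance $\Sigma=\bigoplus_k(\bar n_k+\frac12)\mathbb I_2$ and symplectic form $\Omega$. For Gaussian states, $\hat\Lambda$ is quadratic in the probe quadratures \cite{Monras}. Thus $\hat\Lambda=\frac12\hat\xi^{\mathsf T}Q\hat\xi+{\rm const}$, with $Q$ real, symmetric and of rank at most $2M$. In terms of its $2\times2$ blocks,
\begin{align*}
\mathrm{Var}\,\hat\Lambda&=\tfrac12\tr(Q\Sigma)^2+\tfrac18\tr(Q\Omega)^2\\
&\geq\tfrac12\sum_{kl}\|Q_{kl}\|_2^2\big[(\bar n_k+\tfrac12)(\bar n_l+\tfrac12)-\tfrac14\big].
\end{align*}
The bracket is at least $u_ku_l$, where $u_k^2=\bar n_k(\bar n_k+1)$. Hence $\mathrm{Var}\,\hat\Lambda\geq\frac12\|Q'\|_2^2$, with $Q'_{kl}=(u_ku_l)^{1/2}Q_{kl}$.

A thermal mode of frequency $\omega_k$ has
\begin{equation*}
T\partial_T\bar n_k=u_k\,\frac{\beta\omega_k/2}{\sinh(\beta\omega_k/2)}\leq u_k,
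\end{equation*}
and the other modes have $\partial_T\bar n_k=0$. Therefore $|T\partial_T\av{\hat\Lambda}|\leq\frac12\|Q'\|_1\leq\frac12\sqrt{2M}\,\|Q'\|_2$. Inserting both bounds in \eqref{eq:QFI} gives \eqref{eq:linear}. The number of bath modes does not enter, so the bound survives the continuum limit.

For $N$ impurities, $M=dN$. In one dimension, $100$ linearized impurities thus cannot give an error below $10\%$ per run, even if they are entangled. Likewise, the superlinear growth found in Ref.~\cite{Planella} must saturate.

Our readout is instead a single bit. Fix a compact temperature interval $\mathcal T$ on which $z<1$, and a compact range of couplings to be chosen below. Take $r_*>0$ such that $r_*^2<\mu^2/[\kappa^2w(0)]$ throughout these ranges. Let $\theta(r^2)$ rise linearly from $0$ at $r^2=r_*^2/2$ to $\pi/2$ at $r^2=r_*^2$, and be constant elsewhere. From an image of the impurities one computes $r$, and reports ``cluster'' with probability $f=\sin^2\theta$. With $p=\av f$, the Fisher information of this bit is
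\begin{equation}
\F_{\rm bit}=\frac{(\partial_Tp)^2}{p(1-p)}\leq\F.
\label{eq:bit}
\end{equation}

\noindent\textit{Results---}
Define the entropy per free impurity, $s$, and the constant $\Delta$ by
\begin{equation}
s=\frac{\sigma(\mu)}{n_{\rm I}},\qquad\Delta=\frac{\sigma(\mu)-\sigma(2\mu)}{n_{\rm I}}.
\label{eq:Delta}
\end{equation}
Both depend only on $z$ and $d$. Also $\Delta>0$, because $\sigma$ is strictly increasing. Our main result is the following.

\textit{For all sufficiently large $N$, all $L_{\rm B}\geq2L$ and every $T\in\mathcal T$, there is a coupling $g^2=\kappa_N(T)/N$, with $\kappa_N$ bounded, at which $p=1/2$ and}
\begin{equation}
\frac{\Delta^2}{4}-o(1)\leq\frac{T^2\F_{\rm bit}}{N^2}\leq\frac{s^2}{4}+o(1).
\label{eq:main}
\end{equation}

We first locate the minima of \eqref{eq:Landau}. With $h=\kappa r$,
\begin{align*}
\Phi_T(r)-\Phi_T(0)&=\frac{h^2}{2\kappa}-\LL(\gamma(h)),\\
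\LL(e)&=\int_{|\mu|}^{\max(e,|\mu|)}\Big[1-\frac{n(-e')}{n_{\rm I}}\Big]de'.
\end{align*}
The function $\LL$ is convex and nondecreasing, with $\LL(e)\leq e$. The ratio $\LL(\gamma(h))/h^2$ vanishes for $h\leq|\mu|/\sqrt{w(0)}$, is positive for large $h$, and tends to zero. We can therefore define a positive and continuous function $\kappa_c(T)$ by
\begin{equation}
\frac{1}{2\kappa_c}=\max_{h>0}\frac{\LL(\gamma(h))}{h^2}.
\label{eq:kc}
\end{equation}
We choose the range of couplings as $[\kappa_-,\kappa_+]$, with $0<\kappa_-<\kappa_c(T)<\kappa_+$ on $\mathcal T$.

For $\kappa<\kappa_c$ the only minimizer of $\Phi_T$ is $r=0$. For $\kappa>\kappa_c$ all minimizers are nonzero. For $\kappa=\kappa_c$ both kinds occur. Any nonzero minimizer has $\gamma(\kappa r)>|\mu|$, and hence $r>r_*$.

The constant $\Delta$ comes from a further property of these minimizers. At $\kappa=\kappa_c$, a nonzero minimizer maximizes the ratio in \eqref{eq:kc}. Put $e=\gamma(h)$. Convexity and $\gamma(0)=0$ give $\gamma(ah)\geq ae$ for $a\geq1$, so
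\begin{equation*}
\LL(ae)\leq\LL(\gamma(ah))\leq a^2\LL(e).
\end{equation*}
Differentiating at $a=1$ and using the convexity of $\LL$,
\begin{equation*}
e\LL'(e)\leq2\LL(e)\leq2(e-|\mu|)\LL'(e).
\end{equation*}
Since $\LL'(e)>0$, we obtain
\begin{equation}
\zeta_r=-e\leq2\mu.
\label{eq:2mu}
\end{equation}
That is, the vapor around the cluster has fugacity at most $z^2$, whatever the shape of $w$.

Now take any sequence with $N\to\infty$ along which $T$ and $\kappa$ converge. By \eqref{eq:free}, \eqref{eq:lower} and \eqref{eq:upper}, the distribution of $r$ concentrates on the minimizers of the limiting Landau function. Thus $p\to0$ if the limit has $\kappa<\kappa_c$, and $p\to1$ if it has $\kappa>\kappa_c$. In particular, $p\to0$ at $\kappa_-$ and $p\to1$ at $\kappa_+$, uniformly on $\mathcal T$. Continuity in $\kappa$ provides $\kappa_N(T)$.

Suppose next that $1/4\leq p\leq3/4$ along the sequence, so that the limit has $\kappa=\kappa_c$. Let $\chi_0=\cos\theta$, $\chi_1=\sin\theta$, $p_i=\av{\chi_i^2}$ and $\hat\varsigma_i=\chi_i\hat\varrho_{\rm I}\chi_i/p_i$. Since $|\nabla_jr^2|\leq2\sup|\nabla w|/N$, we have $\sum_j|\nabla_j\chi_i|^2=O(1/N)$. The localization formula \cite{Cycon}
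\begin{equation*}
\chi\hat K\chi=\tfrac12\{\chi^2,\hat K\}+\sum_j|\nabla_j\chi|^2/2m
\end{equation*}
then gives
\begin{equation}
\mathrm{Re}\,\av{\chi_i^2\hat H_{\rm e}}=p_i\,\tr\hat\varsigma_i\hat H_{\rm e}+O(1/N).
\label{eq:IMS}
\end{equation}

The map $\hat\varsigma\mapsto\sum_i\chi_i\hat\varsigma\chi_i$ is unital and cannot lower the entropy. Hence $S(\hat\varrho_{\rm I})\leq\sum_ip_iS_i+\ln2$, where $S_i=S(\hat\varsigma_i)$. With \eqref{eq:free} and \eqref{eq:IMS}, this gives $\sum_ip_i\A_T[\hat\varsigma_i]\leq A_T+O(1)$. Neither free energy can lie below $A_T$, so
\begin{equation}
\A_T[\hat\varsigma_i]=A_T+O(1),\qquad i=0,1.
\label{eq:equal}
\end{equation}
The energies of the two states therefore differ by $T(S_0-S_1)+O(1)$. Inserting this and \eqref{eq:IMS} in \eqref{eq:deriv}, we arrive at
\begin{equation}
T\partial_Tp=-p(1-p)(S_0-S_1)+O(1).
\label{eq:slope}
\end{equation}

It remains to bound the entropies. By \eqref{eq:equal}, \eqref{eq:lower} and \eqref{eq:upper}, $r$ concentrates on the minimizers in both states. In view of their supports, it concentrates at $0$ in $\hat\varsigma_0$, and on the nonzero minimizers in $\hat\varsigma_1$. Apply \eqref{eq:lower} at temperature $T+\delta$, using $\A_{T+\delta}=\A_T-\delta\,S$. For small $\delta$ of either sign,
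\begin{equation*}
\delta\,S_i\leq N\,\tr\hat\varsigma_i\big[\Phi_T(r)-\Phi_{T+\delta}(r)\big]+o(N).
\end{equation*}
From \eqref{eq:Landau}, $-\partial_T\Phi_T(r)=\sigma(\zeta_r)/n_{\rm I}$. We let $N\to\infty$, then $\delta\to0^\pm$, and use \eqref{eq:2mu}. This yields
\begin{equation*}
S_0=Ns+o(N),\qquad0\leq S_1\leq N\sigma(2\mu)/n_{\rm I}+o(N).
\end{equation*}
The sequence was arbitrary, so compactness and \eqref{eq:slope} give, uniformly in $T$ and $\kappa$,
\begin{equation}
\Delta-o(1)\leq-\frac{T\partial_Tp}{Np(1-p)}\leq s+o(1)
\label{eq:window}
\end{equation}
whenever $1/4\leq p\leq3/4$. Setting $p=1/2$ in \eqref{eq:bit} completes the proof of \eqref{eq:main}.

The two sides of \eqref{eq:main} merge for dilute impurities. Indeed,
\begin{equation*}
\lambda^d\sigma(\mu)=(d/2+1)\Li_{d/2+1}(z)+|\ln z|\,\Li_{d/2}(z),
\end{equation*}
and $\Li_{d/2+1}(z^2)\leq\Li_{d/2}(z^2)\leq z\,\Li_{d/2}(z)$. Hence
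\begin{equation*}
s-\Delta\leq z\,(d/2+1+2|\ln z|).
\end{equation*}
In this limit $T^2\F_{\rm bit}\simeq(Ns)^2/4$. This is the value for the optimal probe of Ref.~\cite{Correa} with $D=e^{Ns}$ levels, and it is reached here with no engineered coupling between the impurities.

The readout acts only on the impurities. If the bit alone is measured, through the operators $\chi_0$ and $\chi_1$, the localization formula shows that it injects an energy $O(1/N)$ into the composite.

The bit is sensitive in a window of relative width $O(1/N)$. Adaptivity is known to be necessary for quadratic scaling with a broad prior in equilibrium thermometry \cite{Bayes}. In our case, bisection suffices. Set the coupling to $\kappa_N(T')$ for a trial value $T'$. By \eqref{eq:window}, $p$ decreases at a rate proportional to $N$ whenever it lies in $[1/4,3/4]$, so it cannot re-enter this interval after leaving it. There is thus a constant $C$ such that, throughout $\mathcal T$,
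\begin{equation*}
p\geq\tfrac34\ \text{ if }T\leq T'-\tfrac CN,\qquad p\leq\tfrac14\ \text{ if }T\geq T'+\tfrac CN.
\end{equation*}
Perform $\lceil\log_2N\rceil$ bisection steps, each decided by the majority of $O(\ln\ln N)$ independent runs. By Hoeffding's inequality, with probability tending to one, every step with $|T-T'|\geq C/N$ is decided correctly. The final error is then $O(1/N)$ for every $T\in\mathcal T$, and $O(\ln N\ln\ln N)$ images have been used.

No other measurement on the impurities can improve the exponent in this setting. Let $|T'-T|\leq T/N$. The entropies of $\hat\varrho_{\rm I}$ and $\hat\varrho_{\rm e}$ are $O(N)$, by \eqref{eq:free} and by \eqref{eq:lower} at a slightly higher temperature. Changing $T'$ to $T$ thus changes their free energies by $O(1)$, and \eqref{eq:free} gives
\begin{equation*}
D\big(\hat\varrho_{\rm I}(T')\,\|\,\hat\varrho_{\rm e}(T)\big)=\beta\big(\A_T[\hat\varrho_{\rm I}(T')]-A_T\big)\leq C'
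\end{equation*}
for a constant $C'$. Take $J$ temperatures in this window, spaced by $T/JN$. Their Holevo information is at most $C'$. If $\ln J\geq2(C'+\ln2)$, Fano's inequality \cite{Wilde} shows that any single-run measurement misidentifies them with average probability at least $1/2$. So, at one of these temperatures, the error is at least $T/2JN$ with probability at least $1/2$.

As an illustration, take $z=0.1$. Equation~\eqref{eq:Delta} gives $\Delta\simeq3.18$ for $d=1$ and $\Delta\simeq4.07$ for $d=3$. To leading order, the relative error is then at most $0.63/(N\sqrt\nu)$ and $0.49/(N\sqrt\nu)$, respectively. For $^{174}$Yb at $200$~pK, $\lambda\simeq9.4~\mu$m, and the three-dimensional case corresponds to a mean spacing of about $20~\mu$m. At $N=100$, the one-dimensional expression gives $\sqrt\nu\,\delta T/T\simeq0.6\%$. This compares with the $14\%$ of Ref.~\cite{Mehboudi} and the floor of $10\%$ set by \eqref{eq:linear}. The figure is only indicative, since we have not evaluated the $o(1)$ terms at finite $N$.
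\newline

\noindent\textit{Conclusions---}
We have shown that the nonlinearity of the impurity-phonon coupling changes the scaling of polaron thermometry. Linearized schemes obey $T^2\F\leq dN$, which limits what entanglement between impurities can contribute to them. With the full coupling, (i) one bit from a position measurement gives $T^2\F\geq[\Delta^2/4-o(1)]N^2$ at any nonzero temperature, (ii) the BEC is not measured and may be arbitrarily large, and (iii) the resulting error of order $1/N$ is optimal in its exponent and can be reached from a broad prior.

These statements are asymptotic in $N$ and concern the Hamiltonian \eqref{eq:H}. That model neglects direct interactions between impurities, and it requires the dent made by the cluster in the BEC to be shallow. At fixed $\mu_{\rm B}$ the Hamiltonian depends on $g$ and $n_0$ only through $g^2n_0$, and the relative dent scales as $(N/n_0)^{1/2}$. The condensate density should therefore grow with $N$. The scheme also requires the coupling $\kappa_N(T)$ to be calibrated.

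Finally, as in Ref.~\cite{Mehboudi}, the resource that we count is the number of equilibrated impurities. The two minima of $N\Phi_T$ are separated by a barrier of order $N$, so we expect slow equilibration and claim no gain per unit time. Whether a shaped trap can lower this barrier while preserving the quadratic scaling is an open question, as is the optimal prefactor over all measurements.

\begin{thebibliography}{99}
\bibitem{Bloch} I. Bloch, J. Dalibard, and S. Nascimb\`ene, Nat. Phys. \textbf{8}, 267 (2012).
\bibitem{Leanhardt} A. E. Leanhardt \textit{et al.}, Science \textbf{301}, 1513 (2003).
\bibitem{Olf} R. Olf \textit{et al.}, Nat. Phys. \textbf{11}, 720 (2015).
\bibitem{Bouton} Q. Bouton \textit{et al.}, Phys. Rev. X \textbf{10}, 011018 (2020).
\bibitem{Mehboudi} M. Mehboudi, A. Lampo, C. Charalambous, L. A. Correa, M. \'A. Garc\'ia-March, and M. Lewenstein, Phys. Rev. Lett. \textbf{122}, 030403 (2019).
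\bibitem{Khan} M. M. Khan, M. Mehboudi, H. Ter\c{c}as, M. Lewenstein, and M. \'A. Garc\'ia-March, Phys. Rev. Research \textbf{4}, 023191 (2022).
\bibitem{Glatthard} J. Glatthard and L. A. Correa, Quantum \textbf{6}, 705 (2022).
\bibitem{Winczewski} M. Winczewski, M. Horodecki, and R. Ravell Rodr\'iguez, arXiv:2606.27894.
\bibitem{Planella} G. Planella, M. F. B. Cenni, A. Ac\'in, and M. Mehboudi, Phys. Rev. Lett. \textbf{128}, 040502 (2022).
\bibitem{Correa} L. A. Correa, M. Mehboudi, G. Adesso, and A. Sanpera, Phys. Rev. Lett. \textbf{114}, 220405 (2015).
\bibitem{Abiuso} P. Abiuso, P. A. Erdman, M. Ronen, F. No\'e, G. Haack, and M. Perarnau-Llobet, arXiv:2211.01934.
\bibitem{Lopez} J. L\'opez Gonz\'alez, M. Mehboudi, A. Sanpera, and M. Garc\'ia D\'iaz, arXiv:2611.18327.
\bibitem{Klein} A. Klein, M. Bruderer, S. R. Clark, and D. Jaksch, New J. Phys. \textbf{9}, 411 (2007).
\bibitem{Santamore} D. H. Santamore and E. Timmermans, New J. Phys. \textbf{13}, 103029 (2011).
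\bibitem{Herzog} C. Herzog, M. Olshanii, and Y. Castin, C. R. Physique \textbf{15}, 285 (2014).
\bibitem{Challa} M. S. S. Challa, D. P. Landau, and K. Binder, Phys. Rev. B \textbf{34}, 1841 (1986).
\bibitem{Tempere} J. Tempere \textit{et al.}, Phys. Rev. B \textbf{80}, 184504 (2009).
\bibitem{Feynman} R. P. Feynman, Phys. Rev. \textbf{97}, 660 (1955).
\bibitem{Pisier} G. Pisier, \textit{Remarques sur un r\'esultat non publi\'e de B.~Maurey}, S\'eminaire d'Analyse Fonctionnelle, \'Ecole Polytechnique (1980--1981).
\bibitem{Brandao} F. G. S. L. Brand\~ao and A. W. Harrow, Commun. Math. Phys. \textbf{342}, 47 (2016).
\bibitem{Wilde} M. M. Wilde, \textit{Quantum Information Theory} (Cambridge University Press, 2017).
\bibitem{Braunstein} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\bibitem{Monras} A. Monras, arXiv:1303.3682.
\bibitem{Cycon} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \textit{Schr\"odinger Operators} (Springer, 1987), Chap.~3.
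\bibitem{Bayes} M. Mehboudi, M. R. J{\o}rgensen, S. Seah, J. B. Brask, J. Ko{\l}ody\'nski, and M. Perarnau-Llobet, Phys. Rev. Lett. \textbf{128}, 130502 (2022).
\end{thebibliography}

\end{document}
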